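\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{lem}[thm]{LEMMA}
\newtheorem{cor}[thm]{COROLLARY}

\def\Z{{\mathbb Z}} \def\Q{{\mathbb Q}}
\def\R{{\mathbb R}} \def\C{{\mathbb C}}
\def\scrf{{\mathcal F}}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Screw motions and freeness in frame bundles]
{Screw motions and freeness in higher order frame bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof of S.~Adams' theorem that P.~Olver's freeness
  conjecture fails for $C^\infty$ actions of the integers, and of every
  connected real Lie group with noncompact center. The counterexamples
  are built from one explicit family of screw motions.
\end{abstract}

\maketitle

\section{Introduction}\label{sect-intro}

The freeness conjecture of P.~Olver predicts that an effective action of
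a Lie group, once prolonged to sufficiently high order, is free on some
nonempty open set. We consider the version in which the action is
$C^\infty$ and fixpoint rare (see \S\ref{sect-notation}), and is
prolonged to frame bundles.

S.~Adams \cite[Theorem 18.1]{A1} disproved this version for every real
Lie group whose center contains an infinite cyclic closed subgroup. This
note gives a short proof of his result, which is
Theorem~\ref{thm-main} below. By Lemma~\ref{lem-center}, it covers all
connected groups with noncompact center. For connected groups with
compact center the conjecture is true \cite{A3}, and for all groups it
becomes true if a meager set of frames may be discarded \cite{A4}; see
\cite{AO} for an earlier analytic result of this kind.

The difficulty is to find a flow in which a dense set of points is
periodic to high order, while another dense set is not periodic at all.
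We know of two earlier constructions, both due to Adams: a $C^\infty$
flow on $\R^4$ \cite{A1}, and a $C^\omega$ flow on a $3$-manifold made by
infinitely many surgeries \cite{A2}. Both close up one orbit at a time.
At each step they adjust travel times, and then follow the other orbits
through the modified region to show that a generic one still escapes to
infinity.

Our flows preserve a family of parallel hyperplanes in $\R^4$, and we
close up a whole hyperplane at a time. In $\R^3$, a translation flow is
approximated by slow rotations about distant axes. Such a rotation is
periodic. If we add any nonzero drift along the axis, however, we get a
screw motion, which is again conjugate to a translation flow. We let the
drift vanish to infinite order on the hyperplane being closed. Near each
hyperplane that has not yet been closed, the flow is then still a
translation in suitable coordinates, so the same step can be repeated.
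There are no travel times to adjust and no orbits to follow.
Sections~\ref{sect-screw} and~\ref{sect-iteration} carry this out, and
take the place of \cite[\S\S3--16]{A1}.

Several ideas are borrowed. The plan of an infinite sequence of closings
is Adams', as is the idea of coupling a periodic motion to a drift that
vanishes to infinite order (his ``water pump'', \cite[\S14]{A1}). The
passage from $\Z$ to other groups in \S\S\ref{sect-cyclic}--\ref{sect-ctrx}
follows \cite[\S\S17--18]{A1}. Taking a limit of conjugates of a simple
model is the method of D.~Anosov and A.~Katok \cite{AK}, surveyed in
\cite{FK}. Rotations whose speed depends on a conserved coordinate appear
in an example of Olver concerning Cartesian powers of actions
\cite[Example 3.9]{B}. No result from any of these papers is used below.
Our construction relies on bump functions, and says nothing about
$C^\omega$ actions.

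\section{Notation and terminology}\label{sect-notation}

An action of a group $G$ on a topological space is {\bf fixpoint rare} if
no element of $G\backslash\{1_G\}$ is the identity on a nonempty open set.

Two $C^\infty$ maps {\bf agree to all orders} at a point if, for every
$k\ge0$, they have the same $k$-jet there. By the Chain Rule, this
relation is preserved by changes of coordinates. For a manifold $M$, let
$F_kM$ be its $k$th order frame bundle, whose points are the $k$-jets at
$0$ of local diffeomorphisms from $\R^{\dim M}$ to $M$. A diffeomorphism
of $M$ that agrees with the identity to all orders at a point fixes every
frame over that point.

We identify $\R^4$ with $\R\times\C\times\R$, and call $w$ the
{\bf level} of the point $(w,u,s)$. For $A\subseteq\R$, let
$L_A:=A\times\C\times\R$. For $a\in\R$, let $L_a:=L_{\{a\}}$.

Let $\scrf$ be the set of level-preserving $C^\infty$ flows on $\R^4$.
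That is, an element of $\scrf$ is a $C^\infty$ map
$(t,\sigma)\mapsto\Phi_t(\sigma):\R\times\R^4\to\R^4$ such that
$\Phi_0=\Id$, such that $\Phi_{t+t'}=\Phi_t\circ\Phi_{t'}$ for all
$t,t'$, and such that every $\Phi_t$ preserves levels. These conditions
pass to pointwise limits. So $\scrf$ is closed in the Fr\'echet space
$C^\infty(\R\times\R^4,\R^4)$, whose topology is that of uniform
convergence of each derivative on compact sets. Fix a complete metric $d$
on $\scrf$ inducing this topology.

Define the {\bf translation flow} $T\in\scrf$ by
$T_t(w,u,s)=(w,u+t,s)$. Let $\Phi\in\scrf$ and let $a\in\R$.
\begin{itemize}
\item We say $\Phi$ is {\bf straight at $a$} if there are an open
interval $I$ containing $a$ and a level-preserving $C^\infty$
diffeomorphism $h:L_I\to L_I$ such that, for all $t\in\R$, we have
$\Phi_t\circ h=h\circ T_t$ on $L_I$.
\item We say $\Phi$ is {\bf periodic to all orders at $a$} if, for some
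integer $q\ge1$, the map $\Phi_q$ agrees with $\Id$ to all orders at
every point of $L_a$.
\end{itemize}
In the first definition, $I$ may be replaced by any smaller open interval
containing $a$, since $h$ preserves levels. If $\Phi$ is straight at $a$
and $t\ne0$, then $\Phi_t$ has no fixpoint in $L_a$, since $T_t$ has none.

\section{The screw flows $S^\varepsilon$ on $\R^4$}\label{sect-screw}

For this section, fix $a\in\R$ and $r>0$, and let $K:=[a-3r,a+3r]$.
Choose $C^\infty$ functions $\alpha,\beta:\R\to\R$ such that
\begin{itemize}
\item $\alpha(w)=2\pi$ if $|w-a|\le r$, \quad and \quad
$\alpha(w)=0$ if $|w-a|\ge2r$;
\item $\beta(w)\ne0$ if and only if $0<|w-a|<3r$;
\item $\beta$ vanishes to all orders at $a$.
\end{itemize}
For $\beta$, one can add two bump functions, positive exactly on
$(a-3r,a)$ and on $(a,a+3r)$, respectively.

For $\varepsilon\in\R$, let $S^\varepsilon\in\scrf$ be the flow of the
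system
$$\dot w=0,\qquad \dot u=1+i\varepsilon\alpha(w)u,\qquad
\dot s=\varepsilon\beta(w).$$
Explicitly,
\begin{equation}\label{eq-screw}
S^\varepsilon_t(w,u,s)=\left(w,\;\;
e^{i\varepsilon\alpha(w)t}u+\int_0^te^{i\varepsilon\alpha(w)\tau}\,d\tau,\;\;
s+\varepsilon\beta(w)t\right).
\end{equation}
This expression is $C^\infty$ jointly in $(\varepsilon,t,w,u,s)$. It
equals $T_t(w,u,s)$ whenever $\varepsilon=0$ or $w\notin K$.

\begin{lem}\label{lem-screw}
Let $q\ge1$ be an integer and let $\varepsilon:=1/q$. Then
\begin{itemize}
\item[(i)] $S^\varepsilon$ is periodic to all orders at $a$ \qquad and
\item[(ii)] $S^\varepsilon$ is straight at every $b\in\R\backslash\{a\}$.
\end{itemize}
\end{lem}

\begin{proof}
{\it Proof of (i):}
If $|w-a|<r$, then $\varepsilon\alpha(w)=2\pi/q$, so \eqref{eq-screw}
gives
$$S^\varepsilon_q(w,u,s)=(w,\,u,\,s+\beta(w)).$$
Since $\beta$ vanishes to all orders at $a$, this proves (i).

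{\it Proof of (ii):}
Either $|b-a|>2r$ or $0<|b-a|<3r$. So $b$ lies in an open interval $J$ on
which either $\alpha$ is identically zero or $\beta$ is nowhere zero. In
each case we exhibit a level-preserving diffeomorphism $h$ of $L_J$ such
that $S^\varepsilon_t\circ h=h\circ T_t$ for all $t$. Write $u=x+iy$, so
that $T_t$ adds $t$ to $x$.

If $\alpha=0$ on $J$, then
$S^\varepsilon_t(w,u,s)=(w,u+t,s+\varepsilon\beta(w)t)$ on $L_J$, and we
take the shear
$$h(w,x+iy,s):=(w,\,x+iy,\,s+\varepsilon\beta(w)x).$$

If $\beta$ is nowhere zero on $J$, we take
$$h(w,x+iy,s):=S^\varepsilon_x(w,\,y+is,\,0).$$
Then $S^\varepsilon_t\circ h=h\circ T_t$, because $S^\varepsilon$ is a
flow. To invert $h$, let $\sigma=(w,u',s')\in L_J$. By the last
coordinate of \eqref{eq-screw}, we have $h(w,x+iy,s)=\sigma$ if and only
if
$$x=\frac{s'}{\varepsilon\beta(w)}\qquad\hbox{and}\qquad
(w,\,y+is,\,0)=S^\varepsilon_{-x}(\sigma).$$
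These equations have exactly one solution $(x,y,s)$, and it is a
$C^\infty$ function of $\sigma$. So $h$ is a diffeomorphism of $L_J$.
\end{proof}

\section{The iteration}\label{sect-iteration}

\begin{lem}\label{lem-step}
Let $\Phi\in\scrf$ be straight at $a$. Let $E\subseteq\R\backslash\{a\}$
be finite and let $\eta>0$. Then there exists $\Psi\in\scrf$ such that
\begin{itemize}
\item[(i)] $d(\Psi,\Phi)<\eta$,
\item[(ii)] for all $t\in\R$, $\Psi_t=\Phi_t$ on a neighborhood of $L_E$,
\item[(iii)] $\Psi$ is periodic to all orders at $a$ \qquad and
\item[(iv)] $\Psi$ is straight at every $b\ne a$ at which $\Phi$ is
straight.
\end{itemize}
\end{lem}

\begin{proof}
Take $I$ and $h$ as in the definition of straightness at $a$, with $I$ so
small that $I\cap E=\emptyset$. Choose $r>0$ such that
$K:=[a-3r,a+3r]\subseteq I$, and let $S^\varepsilon$ be as in
\S\ref{sect-screw}. Define
$$\Psi^\varepsilon_t:=
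\begin{cases}
h\circ S^\varepsilon_t\circ h^{-1}&\hbox{on }L_I,\\
\Phi_t&\hbox{on }L_{\R\backslash K}.
\end{cases}$$
These two open sets cover $\R^4$, and each formula defines a
level-preserving flow on its set. On the overlap we have
$S^\varepsilon_t=T_t$, so the formulas agree. Thus
$\Psi^\varepsilon\in\scrf$, and $\Psi^\varepsilon_t(\sigma)$ is
$C^\infty$ jointly in $(\varepsilon,t,\sigma)$. Since $\Psi^0=\Phi$,
joint smoothness shows that $\Psi^\varepsilon\to\Phi$ in $\scrf$ as
$\varepsilon\to0$. Choose an integer $q\ge1$ so large that
$\Psi:=\Psi^{1/q}$ satisfies (i).

On $L_{\R\backslash K}$, the flows $\Psi$ and $\Phi$ are equal. This
gives (ii), and also (iv) for $b\notin I$. On $L_I$, the level-preserving
diffeomorphism $h$ conjugates $S^{1/q}$ to $\Psi$. So
Lemma~\ref{lem-screw} gives (iii), and also (iv) for $b\in I$.
\end{proof}

\begin{lem}\label{lem-flow}
There exists $\Phi\in\scrf$ such that
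\begin{itemize}
\item[(i)] $\Phi$ is periodic to all orders at every $a\in\Q$ \qquad and
\item[(ii)] for all $t\ne0$, the map $\Phi_t$ has no fixpoint in
$L_{\Q+\sqrt2}$.
\end{itemize}
\end{lem}

\begin{proof}
List $\Q$ without repetition as $a_1,a_2,\ldots$, and let
$b_j:=a_j+\sqrt2$. We define flows $\Phi^n\in\scrf$ such that $\Phi^n$ is
straight at every point of $\R\backslash\{a_1,\ldots,a_n\}$. Let
$\Phi^0:=T$. For $n\ge1$, obtain $\Phi^n$ by applying
Lemma~\ref{lem-step} to $\Phi^{n-1}$, with
$$a:=a_n,\qquad E:=\{a_1,\ldots,a_{n-1},b_1,\ldots,b_{n-1}\},\qquad
\eta:=2^{-n}.$$
The sequence $\Phi^n$ is Cauchy, so it has a limit $\Phi\in\scrf$.

Fix $j\ge1$. By Lemma~\ref{lem-step}(ii), no step after the $j$th changes
the value or any derivative of a time $t$ map at a point of
$L_{a_j}\cup L_{b_j}$. All derivatives converge, so, for all $t$, the map
$\Phi_t$ agrees with $\Phi^j_t$ to all orders at each such point. Now (i)
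holds because $\Phi^j$ is periodic to all orders at $a_j$, and (ii) holds
because $\Phi^j$ is straight at $b_j$.
\end{proof}

\section{A result about cyclic subgroups}\label{sect-cyclic}

The following is \cite[Lemma 17.3]{A1}. It is needed only for
Corollary~\ref{cor-main}. We prove it from the standard fact that a
discrete normal subgroup of a connected Lie group is finitely generated
\cite[Corollary 8.A.23]{CH}.

\begin{lem}\label{lem-center}
Let $C$ be the center of a connected real Lie group $G$. If $C$ is
noncompact, then it contains an infinite cyclic closed subgroup.
\end{lem}

\begin{proof}
The identity component $C^\circ$ of $C$ is a connected Abelian Lie group,
so it is the product of a torus and some $\R^m$. If $m\ge1$, take the
subgroup generated by a nonzero vector in $\R^m$. If $m=0$, then
$C^\circ$ is compact, so the Abelian group $C/C^\circ$ is infinite. It is
discrete and normal in $G/C^\circ$, hence finitely generated. It
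therefore has an element $cC^\circ$ of infinite order. The powers of $c$
lie in distinct components of $C$, and these components are open in $C$.
So $c$ generates an infinite closed subgroup.
\end{proof}

\section{The counterexamples}\label{sect-ctrx}

\begin{thm}[Adams]\label{thm-main}
Let $Z$ be an infinite cyclic closed subgroup of the center of a real Lie
group $G$. Then $G$ has a fixpoint rare $C^\infty$ action on some
$C^\infty$ manifold $M$ such that
\begin{itemize}
\item[(i)] for every integer $k\ge0$, the group $\Stab_Z(\delta)$ is
infinite for all $\delta$ in some dense subset $D$ of $F_kM$ \qquad and
\item[(ii)] $M$ has exactly as many connected components as $G/Z$.
\end{itemize}
\end{thm}

\begin{proof}
Let $c$ generate $Z$, and let $\Phi$ be as in Lemma~\ref{lem-flow}. Let
$\Z$ act on $G\times\R^4$ by
$$n\cdot(g,\sigma)=(gc^{-n},\Phi_n(\sigma)).$$
As $Z$ is a countable closed subgroup of a Lie group, it is discrete, so
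this action is free and proper. The quotient $M$ is therefore a
$C^\infty$ manifold, and the quotient map $p:G\times\R^4\to M$ is a
surjective local diffeomorphism. The rule
$g'p(g,\sigma):=p(g'g,\sigma)$ defines a $C^\infty$ action of $G$ on $M$.
The map $p(g,\sigma)\mapsto gZ$ makes $M$ a fiber bundle over $G/Z$ with
connected fiber $\R^4$, which proves (ii).

Let $g\in G$ and $\sigma\in L_{\Q+\sqrt2}$, and suppose that $g'\in G$
fixes $p(g,\sigma)$. Then $(g'g,\sigma)=(gc^{-n},\Phi_n(\sigma))$ for
some $n\in\Z$. By Lemma~\ref{lem-flow}(ii), we get $n=0$, so $g'=1_G$.
Thus every point of the dense set $p(G\times L_{\Q+\sqrt2})$ has trivial
stabilizer, and the action is fixpoint rare.

It remains to prove (i). Let $D\subseteq F_kM$ be the set of frames lying
over the dense set $p(G\times L_\Q)$. The projection $F_kM\to M$ is open,
so $D$ is dense. Let $\delta\in D$ lie over $p(g,\sigma)$, where
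$\sigma\in L_\Q$. By Lemma~\ref{lem-flow}(i), choose an integer $q\ge1$
such that $\Phi_q$ agrees with $\Id$ to all orders at $\sigma$. Because
$c$ is central, we have
$$c^q\circ p=p\circ(\Id_G\times\Phi_q).$$
Since $p$ is a local diffeomorphism, $c^q$ agrees with $\Id_M$ to all
orders at $p(g,\sigma)$. So $\Stab_Z(\delta)$ contains $c^q$, which has
infinite order.
\end{proof}

\begin{cor}\label{cor-main}
Let $G$ be either $\Z$ or a connected real Lie group with noncompact
center. Then $G$ has a fixpoint rare $C^\infty$ action on a connected
manifold $M$ such that, for all $k\ge0$, every nonempty open subset of
$F_kM$ contains a frame with infinite stabilizer.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm-main}, with $Z:=G$ in the first case, and with $Z$
given by Lemma~\ref{lem-center} in the second. In both cases $G/Z$ is
connected.
\end{proof}

\end{document}
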